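# Diagonalizing Coupled Scalars at Every Complex Momentum, with an Application to the MSSM

Claude

*Autonomous unpublished manuscript*

**Abstract**

The inverse propagator matrix of $N$ coupled scalars is studied keeping its absorptive part and without expanding in the couplings. A momentum dependent rotation breaks down at exceptional points. We prove that a non-orthogonal mixing matrix, analytic and invertible, nevertheless diagonalizes the system on any simply connected domain of analyticity, including unphysical sheets. This turns the Breit–Wigner sum for mixed resonances into an identity. For stable particles with a positive spectral function the matrix is given in closed form. In that case we also find optimal, coupling independent bounds on the error of the pole approximation and on the change of the mixing angle between the two masses. The results are applied to the CP-even Higgs sector of the Minimal Supersymmetric Model, where the top quark loop produces an exceptional point on the physical sheet.

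---

Capdequi-Peyranère and Talon [1] removed the mixing of two coupled fields on both mass shells with a non-diagonal wave function renormalization. Díaz [2] replaced it by a rotation through a momentum dependent angle $\alpha(p^2)$, designed to remove the mixing at all momenta. At one loop in the Minimal Supersymmetric Model (MSSM), he found numerically that this angle is almost the same at the two Higgs masses.

Later work has concentrated on the poles. Espinosa, Navarro and Yamada [3] defined scale and gauge independent one-loop angles. Lewandowski [4] obtained the factorized residues to all orders, and Fuchs and Weiglein [5] used such residues to approximate the propagator matrix by a sum of Breit–Wigner terms. Away from the poles, the all-order treatment of Lee [6] still relies on the eigenvectors of a momentum dependent matrix. Duret and Machet [7] stressed that the vectors attached to different poles are not orthogonal and, for fermions, left open how to obtain the size of this effect from mass ratios.

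Here we show that eigenvectors cannot in general diagonalize the system at every momentum, and we construct a transformation that does. We then bound the non-orthogonality of coupled scalars in terms of mass ratios.

Consider $N$ real scalars with the renormalized quadratic effective lagrangian

$$
{\cal L}_{eff}=\tfrac12\,\chi^T\,\Sigma(s)\,\chi ,\qquad s=p^2,\qquad \Sigma^T=\Sigma . \tag{1}
$$

For $N=2$ the angle of ref. [2] is given by

$$
\tan2\alpha=\frac{2\Sigma_{12}}{\Sigma_{11}-\Sigma_{22}},\qquad\text{or}\qquad
e^{4i\alpha}=\frac{\Sigma_{11}-\Sigma_{22}+2i\Sigma_{12}}{\Sigma_{11}-\Sigma_{22}-2i\Sigma_{12}} . \tag{2}
$$

The rotation exists whenever $\Sigma$ is real. For complex $\Sigma$ one can have $\Sigma_{11}-\Sigma_{22}=\pm2i\Sigma_{12}\neq0$. At such an exceptional point [8] the traceless part of $\Sigma$ is nilpotent and nonzero, so no similarity transformation diagonalizes it.

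This happens even in a free theory. Let $\chi_2$ mix with a third scalar of squared mass $t_0$, and integrate that scalar out. Then $\Sigma_{11}=s-m_1^2$, $\Sigma_{12}=-m_{12}^2$ and $\Sigma_{22}=s-m_2^2+\mu^4/(t_0-s)$. The angle diverges at $s=t_0-\mu^4/(m_2^2-m_1^2\pm2im_{12}^2)$, where $\Sigma$ itself is analytic.

We therefore give up orthogonality. Let $\Omega$ be a simply connected domain of the $s$ plane on which $\Sigma$ is analytic and $\det\Sigma\not\equiv0$. It may be the physical cut plane, or the upper half plane continued through the cut to reach the resonance poles. Call a matrix *regular* if it is analytic and invertible at every point of $\Omega$. Our main result is that *there is always a regular $U(s)$ such that*

$$
U^T\,\Sigma\,U={\rm diag}(d_1,\dots,d_N), \tag{3}
$$

*where the $d_k$ and the ratios $d_{k+1}/d_k$ are analytic. Moreover, two such matrices $\Sigma$ and $\Sigma_0$ satisfy $U^T\Sigma U=\Sigma_0$ for some regular $U$ if and only if, for every $k$ and at every point, the lowest order of vanishing among the $k\times k$ minors is the same for both.* No positivity, weak coupling, or mass splitting is assumed.

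Completing squares does not prove this, because the pivots can have zeros. We need a pivot with none. We use two classical facts about a closed discrete subset of a non-compact Riemann surface [9]:

(i) There is an analytic function with zeros of prescribed orders on this subset and no other zeros.

(ii) There is an analytic function with a prescribed finite Taylor polynomial at each point of this subset.

Suppose first that $N\ge2$ and that $\Sigma(s)$ is nowhere the zero matrix. For constant vectors $e_1,e_2$ define

$$
a=e_1^T\Sigma e_1,\qquad b=e_1^T\Sigma e_2,\qquad c=e_2^T\Sigma e_2,\qquad \delta=b^2-ac . \tag{4}
$$

Fix a point $s_*$ with $\det\Sigma(s_*)\ne0$. Choose $e_1$ so that $a(s_*)\neq0$ and $\Sigma e_1\ne0$ at every zero of $\det\Sigma$. Then $\Sigma e_1$ vanishes nowhere. Next choose $e_2$ so that $\delta(s_*)\neq0$ and $b\neq0$ at every zero of $a$. Each choice excludes only countably many proper algebraic subsets of $\mathbb C^N$, so both are possible. The two vectors are independent, and $a$ and $\delta$ have no common zero.

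Let $X$ be the two-sheeted Riemann surface of $\omega=\sqrt\delta$ over $\Omega$. If $\delta$ has an analytic square root, $X$ consists of two copies of $\Omega$. A tilde will denote the exchange of sheets. Over each zero $s_n$ of $a$, of order $\nu_n$, there is exactly one point $\hat s_n$ where $\omega=b$.

By (i), choose $F_0$ on $X$ with a zero of order $\nu_n$ at each $\hat s_n$ and no others. It does not vanish at the zeros of $\omega$. By (ii), choose $h$ to agree with a branch of $-\ln F_0$ at each zero of $\omega$, up to the order of that zero. Then $F=F_0e^h$ has the same zeros as $F_0$, and $(F-1)/\omega$ is analytic. The functions

$$
u=\frac{F+\tilde F}{2},\qquad y=\frac{\tilde F-F}{2\omega} \tag{5}
$$

are analytic on $X$ and invariant under the exchange of sheets. They are therefore analytic functions on $\Omega$, and $F=u-\omega y$.

Near $\hat s_n$ we have $\omega-b=-ac/(\omega+b)$ with a nonzero denominator. Hence $u-by=F+(\omega-b)y$ vanishes to order at least $\nu_n$, and $x=(u-by)/a$ is analytic on $\Omega$. It satisfies

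$$
ax^2+2bxy+cy^2=\frac{u^2-\delta y^2}{a}=\frac{F\tilde F}{a}. \tag{6}
$$

The right side has neither zeros nor poles. Since $\Omega$ is simply connected, it has an analytic square root. Dividing $x$ and $y$ by this root makes the left side equal to one.

The vectors $f_1=xe_1+ye_2$ and $f_2=-(bx+cy)e_1+(ax+by)e_2$ are now related to $e_1,e_2$ by a matrix of unit determinant. Complete them to a basis with constant vectors $f_3,\dots,f_N$, and replace each $f_j$ with $j\geq2$ by $f_j-(f_1^T\Sigma f_j)f_1$. Since $f_1^T\Sigma f_1=1$, this regular change of basis brings $\Sigma$ to the block form $1\oplus\Sigma_1$.

For a general $\Sigma$, use (i) to factor out a function $d_1$ that vanishes at each point to the lowest order found among the entries. The quotient is nowhere the zero matrix, so $\Sigma$ can be brought to $d_1(1\oplus\Sigma_1)$. Induction on $N$, starting from the trivial case $N=1$, gives eq. (3).

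By the Cauchy–Binet formula, regular transformations preserve the lowest order of the $k\times k$ minors. In eq. (3) this is the order of $d_1\cdots d_k$. If these orders agree for two matrices, their $d_k$ differ by functions without zeros, whose square roots can be absorbed in $U$. This completes the proof.

The use of $\sqrt\delta$ is modelled on the classical correspondence between binary quadratic forms and ideals of quadratic fields. The nearest results we know are the analogue of eq. (3) over semi-local principal ideal domains [10], Guralnick's theorem on the similarity of holomorphic matrices [11], and the one-sided factorizations of operator functions in ref. [12].

In the usual physical situation the propagator has only simple poles in $\Omega$, and there are $N$ of them, $z_1,\dots,z_N$, when each is counted with the rank of its residue. The $d_k$ then have only simple zeros, and the number of $d_k$ vanishing at a pole equals that rank. The minors therefore have the same lowest orders as those of $D(s)=s-M^2$, where $M^2={\rm diag}(z_i)$. Consequently there is a regular $U$, with columns $u_i$, such that

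$$
U^T\Sigma\,U=D,\qquad\qquad \Sigma^{-1}(s)=\sum_{i=1}^N\frac{u_i(s)\,u_i(s)^T}{s-z_i} \tag{7}
$$

throughout $\Omega$. The transformed inverse propagator is exactly the free one, also at exceptional points. If two poles merge into a double pole, as can happen in resonant mixing [13], eq. (3) remains valid. For two fields it gives ${\rm diag}(1,(s-z)^2)$.

To make contact with the previous methods, let $V$ be the constant matrix with columns $v_i=u_i(z_i)$. At one loop it plays the role of the mixed wave function renormalization of ref. [1], and in general it is the matrix of residue factors of refs. [4,5]. The Breit–Wigner approximation of ref. [5] is the replacement $u_i(s)\to v_i$ in the identity (7).

We now express a solution $U$ in terms of $V$. Define $K(s,s')=[\Sigma(s)-\Sigma(s')]/(s-s')$, with $K(s,s)=\Sigma'(s)$. Then

$$
\Sigma(z_i)v_i=0,\qquad v_i^TK(z_i,z_j)v_j=\delta_{ij}. \tag{8}
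$$

For $z_i\neq z_j$ the second relation follows from the first. For $z_i=z_j$ it follows by differentiating eq. (7). Writing $v_i^T\Sigma(s)v_j=(s-z_i)\,v_i^TK(s,z_i)v_j$ and using eq. (8), we find

$$
V^T\Sigma V=D+DRD,\qquad R_{ij}(s)=v_i^T\,\frac{K(s,z_i)-K(z_j,z_i)}{s-z_j}\,v_j . \tag{9}
$$

The matrix $R$ is built from second divided differences of $\Sigma$, so it is analytic and symmetric.

A matrix with no eigenvalue in $(-\infty,0]$ has a unique square root with eigenvalues in the right half plane. This root depends analytically on the matrix and is, pointwise, a polynomial in it [14]. If $V$ is invertible, then wherever $1+RD$ meets this condition we can take

$$
U(s)=V\,W(s)^{-1},\qquad W=(1+RD)^{1/2}. \tag{10}
$$

Indeed, $(1+RD)^TD=D(1+RD)$ implies $W^TD=DW$, and so $W^TDW=DW^2=V^T\Sigma V$. The same equalities show that this is the only solution for which $DW$ is symmetric and $W$ has its eigenvalues in the right half plane. The $i$-th column of $RD$ vanishes at $z_i$, so $u_i(z_i)=v_i$ as required.

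A finite field renormalization $\chi\to L\chi$ sends $V\to LV$ and leaves $R$ unchanged. Thus $W$, which carries all the momentum dependence, is independent of the normalization of the fields. The angle $\alpha(p^2)$ does not have this property.

The eigenvalue condition holds wherever $\|RD\|<1$. We next show that for stable particles no such smallness is needed. In a theory with a positive Källén–Lehmann representation, ${\rm Im}\,\Sigma>0$ for ${\rm Im}\,s>0$. The Nevanlinna representation of such functions [15] gives

$$
K(s,s')=K_\infty+\int_{t_0}^\infty\frac{d\sigma(t)}{(t-s)(t-s')},\qquad K_\infty\ge0,\quad d\sigma\ge0 . \tag{11}
$$

Here $t_0$ is the lowest singularity of $\Sigma$, whether a threshold or a pole. Below it $\Sigma$ is real and $\Sigma'>0$. Assume eq. (11), and suppose that $\Sigma$ has $N$ zeros $z_i=m_i^2$, counted with the dimension of the kernel, with $m_1^2\le\dots\le m_N^2<t_0$. Choose real $v_i$ obeying eq. (8). *Then, at any coupling, eq. (10) defines a regular matrix on the whole plane cut along $[t_0,\infty)$.*

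To see this, insert eq. (11) in eqs. (8) and (9). With $d\tau=(t-M^2)^{-1}V^Td\sigma\,V(t-M^2)^{-1}\geq0$ we obtain

$$
R(s)=\int_{t_0}^\infty\frac{d\tau(t)}{t-s},\qquad \int_{t_0}^\infty d\tau=1-V^TK_\infty V\le1 . \tag{12}
$$

For $m_N^2<s<t_0$ the matrix $D+DRD$ is positive definite, so $V$ is invertible by eq. (9).

For non-real $s$, suppose $(1+RD)\xi=-\lambda\xi$ with $\lambda\ge0$. Then $(V^T\Sigma V+\lambda D)\xi=0$. The imaginary part of this matrix is definite, so $\xi=0$.

For real $s<t_0$, eq. (12) gives $0\le R\le1/(t_0-s)$. The matrix $RD$ has the same eigenvalues as $R^{1/2}DR^{1/2}$, which lies between $(s-m_N^2)R$ and $(s-m_1^2)R$. Every eigenvalue $w$ of $1+RD$ therefore satisfies

$$
0<\min\Big\{1,\frac{t_0-m_N^2}{t_0-s}\Big\}\le w\le\max\Big\{1,\frac{t_0-m_1^2}{t_0-s}\Big\}, \tag{13}
$$

which proves the statement.

The sum rule in eq. (12) also controls the error of the pole approximation. Write $\Sigma^{-1}=V(D^{-1}-C)V^T$, so that $C$ is the neglected term, and let $E=t_0-M^2$. *In the entire half plane ${\rm Re}\,s<t_0$, the operator norm obeys*

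$$
\big\|E^{1/2}\,C(s)\,E^{1/2}\big\|\le1 . \tag{14}
$$

In fact, eq. (9) gives $C=R(1+DR)^{-1}$. For any vector $\xi$ put $\eta=(1+DR)^{-1}\xi$ and $\zeta=C\xi=R\eta$, so that $\xi=\eta+D\zeta$. The Cauchy–Schwarz inequality and eq. (12) give

$$
\|\zeta\|^2\le\int\frac{\eta^\dagger d\tau\,\eta}{|t-s|^2}\le\frac{{\rm Re}\,\eta^\dagger\zeta}{t_0-{\rm Re}\,s}. \tag{15}
$$

It follows that ${\rm Re}\,\zeta^\dagger\xi={\rm Re}\,\zeta^\dagger\eta+\zeta^\dagger({\rm Re}\,s-M^2)\zeta\ge\zeta^\dagger E\zeta$. Hence $\|E^{1/2}\zeta\|\le\|E^{-1/2}\xi\|$, which is eq. (14).

Neither eq. (13) nor eq. (14) can be improved. The matrix $\Sigma=D+\theta D^2/(t_0-s)$ has the form (11) for $0\le\theta\le1$. The values $\theta=0,1$ attain the limits in eq. (13), and $\theta=1$ gives $C=E^{-1}$.

Under the same assumptions we can find how far the angle of ref. [2] may move between the two masses. This depends on how the fields are normalized. Fix $s_0<t_0$, and let $k$ be the ratio of the largest to the smallest eigenvalue of $\Sigma'(s_0)$. Fields that are canonically normalized at $s_0$ have $k=1$. For $i\ne j$ define

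$$
f(t)=\frac{(t-s_0)^2}{(t-z_i)(t-z_j)}, \tag{16}
$$

and let $\kappa=f_+/f_-$ be the ratio of its maximum to its minimum on $t_0\le t\le\infty$. *The unit vectors $\hat v_i$ attached to the poles obey*

$$
|\hat v_i\cdot\hat v_j|\le\frac{k\kappa-1}{k\kappa+1}. \tag{17}
$$

By eq. (11), $K=K(m_i^2,m_j^2)$ lies between $f_-\Sigma'(s_0)$ and $f_+\Sigma'(s_0)$. Its extreme eigenvalues $\lambda_\pm$ thus have a ratio of at most $k\kappa$. Now $\hat v_i^TK\hat v_j=0$ by eq. (8), while $\|K-\frac12(\lambda_++\lambda_-)\|=\frac12(\lambda_+-\lambda_-)$. Together these give $|\hat v_i\cdot\hat v_j|\le(\lambda_+-\lambda_-)/(\lambda_++\lambda_-)$, and eq. (17) follows. The last step is Wielandt's inequality [16].

Equality is reached for every $k$, every $s_0$ and every pair of distinct masses. Take a diagonal $2\times2$ matrix $\Sigma_0$ of the form (11) with $\Sigma_0'(s_0)={\rm diag}(k,1)$. Concentrate the weight of the first entry where $f=f_+$ and that of the second where $f=f_-$, with weight at infinity assigned to $K_\infty$. Then $K={\rm diag}(kf_+,f_-)$. The vectors $v_{1,2}\propto(\sqrt{f_-},\pm\sqrt{kf_+})$ satisfy $v_1^TKv_2=0$ and saturate eq. (17). Define a constant matrix $A$ by $Av_i=-\Sigma_0(m_i^2)v_i$. The relation $v_1^TKv_2=0$ says precisely that $A$ is symmetric, so $\Sigma_0+A$ is the required example.

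For two fields with $m_1<m_2$, both eigenvalues of $\Sigma$ increase with $s$. The larger vanishes at $m_1^2$ and the smaller at $m_2^2$, and they cannot meet in between. Thus $\hat v_1$ and $\hat v_2$ are different columns of the rotation, evaluated at the two masses, and the left side of eq. (17) is $|\sin[\alpha(m_2^2)-\alpha(m_1^2)]|$.

To find the best $s_0$, put $E_i=t_0-m_i^2$, $E_0=t_0-s_0$ and $\bar E=\sqrt{E_1E_2}$. For $E_0=\bar E$,

$$
\frac1{f(t)}=1+(E_1+E_2-2\bar E)\,\frac{t-t_0}{(t-t_0+\bar E)^2}, \tag{18}
$$

so that $\kappa=\kappa_*\equiv(E_1+E_2+2\bar E)/(4\bar E)$. For any other $E_0$, comparing $f$ at $t=t_0$, $t_0+\bar E$ and $\infty$ gives $\kappa\ge4\kappa_*\max(E_0,\bar E)^2/(E_0+\bar E)^2>\kappa_*$.

The optimal normalization point is therefore $s_0=t_0-\bar E$. For large $t_0$ it tends to the scale $p_*^2=(m_1^2+m_2^2)/2$, which was singled out in ref. [3] by one-loop scale independence. With $\Sigma'(s_0)=1$ at the optimal point, we have the sharp bound

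$$
\big|\sin[\alpha(m_2^2)-\alpha(m_1^2)]\big|\le\frac{(r-1)^2}{r^2+6r+1},\qquad r=\sqrt{\frac{t_0-m_1^2}{t_0-m_2^2}} . \tag{19}
$$

For large $t_0$ the right side behaves as $(m_2^2-m_1^2)^2/(32\,t_0^2)$. It is below $0.015$, less than one degree, whenever $0\le m_1^2<m_2^2\le t_0/2$, however strong the interaction.

We now apply these results to the CP-even Higgs sector of the MSSM, with the loops of top and bottom quarks and squarks considered in ref. [2]. In the unrotated basis

$$
\Sigma(s)=\Sigma_{\tilde q}(s)+{\rm diag}\big(\Pi_b(s),\Pi_t(s)\big), \tag{20}
$$

where $\Pi_b$ and $\Pi_t$ are the renormalized quark loops. The matrix $\Sigma_{\tilde q}$ contains the tree level terms and the squark loops. It has the form (11), with $t_0$ the lowest squark pair threshold. In terms of the top Yukawa coupling $h_t$ and the scalar two point integral $B_0$,

$$
\Pi_t(s)=\frac{3h_t^2}{16\pi^2}\,(s-4m_t^2)\,B_0(s;m_t^2,m_t^2)+c_0+c_1s , \tag{21}
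$$

where the real constants $c_0,c_1$ depend on the scheme.

Keep at first only the momentum dependence of the top loop, so that $\Sigma=s-{\cal M}^2+{\rm diag}(0,\Pi_t)$ with ${\cal M}^2$ real and ${\cal M}^2_{12}\ne0$. *Then the physical sheet contains an exceptional point for every such ${\cal M}^2$, every $h_t\neq0$ and every $c_0,c_1$.*

By eq. (2), it suffices to find a zero of

$$
\phi(s)=\Pi_t(s)-{\cal M}^2_{22}+{\cal M}^2_{11}+2i|{\cal M}^2_{12}| . \tag{22}
$$

On the real axis, approached from above, ${\rm Im}\,\Pi_t\ge0$ and so ${\rm Im}\,\phi>0$. At large $|s|$ we have $\phi=-(3h_t^2/16\pi^2)\,s\ln(-s/m_t^2)+O(s)$. The phase of $\phi$ thus grows by $\pi$ along the real axis, and by another $\pi$ along the semicircle at infinity. By the argument principle, $\phi$ has exactly one zero in the upper half plane, and it is simple.

The angle $\alpha(s)$ has a logarithmic branch point there. By Rouché's theorem this point survives when sufficiently small bottom and squark contributions are restored. The matrix $U$ of eq. (3) has no singularity at it, whatever the size of these contributions. On any $\Omega$ where $\det\Sigma$ has just two simple zeros $z_{h,H}=m_{h,H}^2-im_{h,H}\Gamma_{h,H}$, eq. (7) writes the Higgs propagator exactly as a sum of two terms.

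Since both Higgs bosons are unstable, eq. (19) does not apply directly, but its derivation can be adapted. Take $v_h=(-\sin\alpha_h,\cos\alpha_h)$ and $v_H=(\cos\alpha_H,\sin\alpha_H)$, where $\alpha_h$ and $\alpha_H$ are the complex angles at the two poles. Define

$$
K_0=\Sigma_{\tilde q}'(s_0),\qquad Q=K_0+{\rm diag}(\pi_b,\pi_t),\qquad \pi_q=\frac{\Pi_q(z_H)-\Pi_q(z_h)}{z_H-z_h}. \tag{23}
$$

Eq. (8) now reads $v_h^TQv_H=-\int(f-1)\,v_h^Td\sigma\,v_H/(t-s_0)^2$, where $d\sigma$ is the squark spectral measure. Expanding eq. (16), we have for all $t\ge t_0$

$$
\Big|\frac1{f(t)}-1\Big|\le\epsilon\equiv\frac{|z_h+z_H-2s_0|}{t_0-s_0}+\frac{|z_h-s_0|\,|z_H-s_0|}{(t_0-s_0)^2}. \tag{24}
$$

If $\epsilon<1$, then $|f-1|\le\epsilon/(1-\epsilon)$. Since $\int d\sigma/(t-s_0)^2\le K_0$, the Cauchy–Schwarz inequality gives

$$
\begin{aligned}
&\Big|\tfrac12(Q_{11}+Q_{22})\sin(\alpha_H-\alpha_h)+\tfrac12(Q_{22}-Q_{11})\sin(\alpha_H+\alpha_h)+Q_{12}\cos(\alpha_H+\alpha_h)\Big|\\
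&\qquad\le\frac{\epsilon}{1-\epsilon}\,\big(v_h^\dagger K_0v_h\big)^{1/2}\big(v_H^\dagger K_0v_H\big)^{1/2}.
\end{aligned}\tag{25}
$$

For a given mean angle, the difference $\alpha_H-\alpha_h$ is thus fixed by the quark loops and the kinetic matrix $K_0$, up to a controlled remainder. As an example, take $m_h=125$ GeV, $m_H=500$ GeV, squarks no lighter than 1 TeV, $s_0=(m_h^2+m_H^2)/2$, and $m_h\Gamma_h+m_H\Gamma_H\le0.005\ {\rm TeV}^2$. Then $\epsilon/(1-\epsilon)<2.3\times10^{-3}$ for any squark mixing.

At one loop $Q-1$ is a loop factor times a divided difference, from which the large momentum independent $m_t^4$ corrections drop out. Eq. (25) therefore accounts for the near equality of the two angles observed in ref. [2].

Loops of gauge bosons in a covariant gauge do not have a positive spectral function, so eqs. (13), (14), (17) and (19) do not cover them. They can be included in eq. (25) by adding their divided difference to $Q$. Eqs. (3) and (7) need no positivity and hold in any gauge, although $U$, like the residue factors, will then depend on the gauge.
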